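\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb}

\newcommand{\s}{\mathfrak{s}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Exp}{Exp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Nilpotent Sabinin algebras and the canonical projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the result of Mostovoy, P\'erez-Izquierdo and Shestakov that nilpotent Sabinin algebras satisfy the Ado theorem and are equivalent to simply connected nilpotent loops. Both statements are derived from the naturality of one linear map, the projection of the universal enveloping algebra onto the Sabinin algebra.
\end{abstract}

\maketitle

\section{Introduction}

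Sabinin algebras are to local loops what Lie algebras are to local Lie groups. A finite-dimensional Sabinin algebra need not come from a global loop, and need not embed into a finite-dimensional algebra. The main result of Mostovoy, P\'erez-Izquierdo and Shestakov \cite{MPS1} is that nilpotency removes both obstacles. It has two parts. A nilpotent Sabinin algebra of class $n$ embeds into the quotient of its universal enveloping algebra by the $(n+1)$st power of the augmentation ideal; and the Baker-Campbell-Hausdorff series makes the category of such algebras equivalent to that of simply connected nilpotent loops of class $n$. These are Theorems~\ref{ado} and \ref{equiv} below.

In \cite{MPS1} the two parts have unrelated proofs. The embedding is obtained by choosing an ordered basis adapted to the filtration and following a valuation through a double induction that straightens products. The integration uses the canonical connection of an infinite-dimensional loop, its torsion and its geodesic loop, first for a trivial multioperator and then in general.

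Here both parts are deduced from one observation. Symmetrization gives a linear projection $\pi\colon U(\s)\to\s$ which commutes with homomorphisms. In particular, it commutes with rescaling the generators of a free algebra, and therefore turns a product of $m$ elements into a combination of brackets of weight $m$. The Ado theorem follows at once, with no basis and no straightening. It also follows that $\pi(e^xe^y)$ is a polynomial when $\s$ is nilpotent, and this polynomial is the product of the required loop.

We include two steps which are left implicit in the arXiv version of \cite{MPS1}: the tangent algebra of a nilpotent loop is nilpotent, and the local exponential map extends to the whole tangent space. No result of \cite{MPS1} is used. As in that paper, we take for granted the Poincar\'e-Birkhoff-Witt theorem. The last section, which is not needed for the two theorems, shows that the equivalence is unaffected by the convention chosen for the multioperator, or by allowing smooth loops in place of analytic ones.

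For Lie algebras the projection $\pi$ is classical, see \cite{So} and \cite[Appendix B]{Q}. Non-associative projections onto primitive elements are discussed in \cite{MPS2, PI2}, and the role of naturality in Poincar\'e-Birkhoff-Witt theorems is the subject of \cite{DT}. The passage from a bialgebra to a formal loop comes from \cite{MP2}, and the series $\log(e^xe^y)$ is studied in \cite{MPS2}; see also \cite{GH}. The sources of the other ideas are indicated where they are used.

\subsection*{On the notation and terminology}

The ground field has characteristic zero. Algebras are unital and need not be associative. Powers, and products written without parentheses, are left-normed: $xyz=(xy)z$.

A Sabinin algebra $\s$ has multilinear operations $\langle x_1,\ldots,x_r;y,z\rangle$ for $r\geq 0$, and $\Phi(x_1,\ldots,x_r;y_1,\ldots,y_l)$ for $r\geq1$, $l\geq 2$; see \cite{PI1, SU} for the axioms. The operations $\Phi$ form the {\em multioperator}, and the only axioms that mention them say that they are symmetric in the $x_i$ and in the $y_j$. A {\em bracket of weight $m$} is a composition of the operations with $m$ arguments; the identity map has weight one. The values of the brackets of weight at least $m$ span an ideal $\s_m$. The {\em class} of a nilpotent Sabinin algebra is the least $n$ with $\s_{n+1}=0$.

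Every algebra is a Sabinin algebra \cite{SU}. Namely, for sequences $\underline{u},\underline{v}$ of its elements with products $u,v$, define $p(\underline{u};\underline{v};z)$ recursively by
\begin{equation}\label{p}
(uv)z-u(vz)=\sum (u_{(1)}v_{(1)})\, p(\underline{u}_{(2)};\underline{v}_{(2)};z),
\end{equation}
summing over the splittings of $\underline{u}$ and of $\underline{v}$ into two complementary subsequences. Then $\langle y,z\rangle=zy-yz$ and $\langle\underline{u};y,z\rangle=p(\underline{u};z;y)-p(\underline{u};y;z)$, while $\Phi$ is the symmetrization of $p(x_1,\ldots,x_r;y_1,\ldots,y_{l-1};y_l)$ in the $x_i$ and in the $y_j$.

The left adjoint of this functor is the universal enveloping algebra $U(\s)$. It is a bialgebra generated by $\s$, and the elements of $\s$ are primitive. The Poincar\'e-Birkhoff-Witt theorem (\cite{PI1}, \cite[Section 4]{MP2}) says that if $U(\s)$ is filtered by the spans of products of at most $k$ elements of $\s$, the associated graded algebra is the symmetric algebra $S(\s)$.

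In a loop $L$ the commutator is $(ba)\backslash(ab)$ and the associator is $(a,b,c)=(a(bc))\backslash((ab)c)$. The {\em deviations} are produced from the associator by repeatedly passing from an operation $A$, regarded as a function of one of its arguments, to $(A(a)A(b))\backslash A(ab)$. Each of these operations gives the unit whenever one of its arguments is the unit. The commutator-associator filtration \cite{M1} is the smallest chain of normal subloops $L=\gamma_1L\supseteq\gamma_2L\supseteq\ldots$ such that all these operations map $\gamma_{i_1}L\times\ldots\times\gamma_{i_k}L$ to $\gamma_{i_1+\ldots+i_k}L$. Nilpotency and class of loops always refer to this filtration.

\section{The canonical projection}

Let $\s$ be any Sabinin algebra. Define $\sigma\colon S(\s)\to U(\s)$ by
$$\sigma(x_1\cdots x_k)=\frac{1}{k!}\sum_{\tau\in S_k}x_{\tau(1)}\cdots x_{\tau(k)}.$$
This map induces the identity on the associated graded spaces, so it is bijective. It preserves coproducts, since the powers $x^k$ span $S(\s)$ and $\Delta(x^k)=\sum\binom{k}{i}x^i\otimes x^{k-i}$ on both sides. Let
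$$\pi\colon U(\s)\to\s$$
be $\sigma^{-1}$ followed by the projection of $S(\s)$ onto its part of degree one. Then $\pi$ is the identity on $\s$. Like $\sigma$, it is natural: $\pi\circ U(h)=h\circ\pi$ for every homomorphism $h$ of Sabinin algebras.

\begin{lemma}\label{key}
Let $w(x_1,\ldots,x_m)$ be a product of $x_1,\ldots,x_m\in\s$ with any arrangement of parentheses. Then $\pi(w)$ is a linear combination of brackets of weight $m$, each containing every $x_i$ once. The coefficients depend only on the arrangement.
\end{lemma}

\begin{proof}
By naturality we may assume that $\s$ is free on $x_1,\ldots,x_m$, so that $\pi(w)$ is a linear combination of brackets in the generators. The endomorphism which doubles $x_i$ and fixes the other generators doubles $w$, and hence $\pi(w)$. It multiplies a bracket containing $x_i$ exactly $d$ times by $2^d$. Eigenspaces for different eigenvalues are independent, so the terms with $d\neq 1$ add up to zero. Discard them for each $i$ in turn.
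\end{proof}

\section{The Ado theorem}

\begin{theorem}\label{ado}
Let $\s$ be a Sabinin algebra and $I$ the augmentation ideal of $U(\s)$. Then $\s\cap I^m=\s_m$ for all $m\geq 1$. In particular, if $\s$ is nilpotent of class $n$, the map $\s\to U(\s)/I^{n+1}$ is injective.
\end{theorem}

\begin{proof}
The ideal $I^m$ is spanned by the products of at least $m$ elements of $\s$. Hence it contains $\s_m$, and $\pi(I^m)\subseteq\s_m$ by Lemma~\ref{key}. If $x\in\s\cap I^m$, then $x=\pi(x)\in\s_m$.
\end{proof}

The algebra $U(\s)/I^{n+1}$ is spanned by the products of at most $n$ elements of $\s$, so it is finite-dimensional whenever $\s$ is.

\section{Integration}

From now on, the Sabinin algebras to be integrated are real and finite-dimensional. An analytic loop is a manifold with analytic product and divisions, and its homomorphisms are analytic. Simply connected spaces are assumed to be connected.

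\subsection{The Baker-Campbell-Hausdorff loop}

For $x\in\s$ put $e^x=\sum x^k/k!$, with the powers taken in $U(\s)$, and let $\Exp x$ be the same series in $S(\s)$. Thus $\sigma(\Exp x)=e^x$. (Series in $x$ and $y$ are understood formally: replace $x,y$ by $sx,ty$ and expand in $s,t$.) Set
$$x*y=\pi(e^xe^y)=x+y+\sum_{i,j\geq 1}\frac{\pi(x^i\cdot y^j)}{i!\,j!}.$$
The series $e^xe^y$ is group-like. A group-like series in $S(\s)$ has primitive logarithm, so it equals $\Exp z$, where $z$ is its projection to $\s$. Therefore
\begin{equation}\label{bch}
e^{x*y}=e^xe^y,
\end{equation}
that is, $x*y$ is the Baker-Campbell-Hausdorff series.

Call a map $\s^k\to\s$ a {\em bracket polynomial} if it is a linear combination of brackets in its $k$ arguments, which may be repeated or omitted. Such maps are closed under composition. We shall use the following fact twice:
\begin{itemize}
\item[$(\dagger)$] a bracket polynomial which vanishes whenever one of its arguments is zero maps $\s_{i_1}\times\ldots\times\s_{i_k}$ to $\s_{i_1+\ldots+i_k}$.
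\end{itemize}
Indeed, the terms that omit a given argument add up to zero. Discarding them for each argument in turn leaves only terms that involve all the arguments.

\begin{proposition}\label{loop}
If $\s_{n+1}=0$, then $B(\s)=(\s,*)$ is a loop of class at most $n$ with unit $0$. Its product and divisions are bracket polynomials, and $B$ is a functor.
\end{proposition}

\begin{proof}
By Lemma~\ref{key}, $x*y=x+y+H(x,y)$, where $H$ is a bracket polynomial whose terms involve both $x$ and $y$. As in \cite{MPS1}, we divide by successive approximation. The equation $x*y=z$ says that $y$ is a fixed point of $y\mapsto z-x-H(x,y)$. This map sends elements congruent modulo $\s_m$ to elements congruent modulo $\s_{m+1}$, so its $n$th iterate is constant. The constant is the unique fixed point, and is a bracket polynomial in $x$ and $z$. The other division is symmetric. Functoriality follows from the naturality of $\pi$.

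Each $\s_m$ is a normal subloop, being the kernel of $B(\s)\to B(\s/\s_m)$. Applying $(\dagger)$ to the commutator, the associator and the deviations gives $\gamma_mB(\s)\subseteq\s_m$.
\end{proof}

\subsection{The tangent algebra}

The distributions supported at the unit of an analytic loop $L$ form an algebra $\D$, in which $(\mu\nu)(f)$ is the value of $\mu\otimes\nu$ on $(a,b)\mapsto f(ab)$. The tangent space $T_1L$ is a Sabinin subalgebra of $\D$; this is the {\em tangent algebra} of $L$, see \cite{MP2}.

For a germ $c\colon(\R^m,0)\to(L,1)$ define $\delta_c\in\D[[t_1,\ldots,t_m]]$ by letting $\delta_c(f)$ be the Taylor series of $f\circ c$. The definition of the product in $\D$ gives
\begin{equation}\label{delta}
\delta_{cc'}=\delta_c\,\delta_{c'}.
\end{equation}
For $x\in T_1L$ let $X_x$ be the vector field whose value at $a$ is the image of $x$ under left multiplication by $a$. For small $x$ let $\exp x$ be the point reached from $1$ along $X_x$ in unit time. Since $(\mu x)(f)=\mu(X_xf)$, we have $x^k(f)=(X_x^kf)(1)$, and Taylor's formula becomes
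\begin{equation}\label{exp}
\delta_{\exp x}=e^x.
\end{equation}

\begin{proposition}\label{tangent}
Let $\s$ be nilpotent. The tangent algebra of $B(\s)$ is $\s$. If $L$ is any analytic loop with tangent algebra $\s$, then $\exp(x*y)=\exp x\exp y$ for small $x$ and $y$.
\end{proposition}

\begin{proof}
The distributions at $0$ on the vector space $\s$ form $S(\s)$, with $\delta_x=\Exp x$. By (\ref{delta}) and (\ref{bch}), their product in $B(\s)$ satisfies
$$\sigma(\delta_x\delta_y)=\sigma(\delta_{x*y})=e^{x*y}=\sigma(\delta_x)\,\sigma(\delta_y).$$
The homogeneous terms of the $\delta_x$ span $S(\s)$. Hence $\sigma$ is an isomorphism from the algebra of distributions of $B(\s)$ onto $U(\s)$, and it is the identity on $\s$.

For the second claim, apply the homomorphism $U(\s)\to\D$ to (\ref{bch}). By (\ref{delta}) and (\ref{exp}), the result says that $\exp(x*y)$ and $\exp x\exp y$ have the same Taylor series.
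\end{proof}

The next proof relies on the fact, due to \cite{MP1}, that the operations $p$ are leading terms of deviations. Parameters of square zero make it quick to verify.

\begin{proposition}\label{class}
If $\gamma_{n+1}L=1$, the tangent algebra $\s$ of $L$ satisfies $\s_{n+1}=0$.
\end{proposition}

\begin{proof}
Adjoin to $\D$ finitely many scalar parameters of square zero. The elements with constant term $1$ form a loop. In it, the commutator of $1+sx$ and $1+ty$ is $1+st(xy-yx)$.

Now put $a_i=1+s_ix_i$, $b_j=1+t_jy_j$, $c=1+\tau z$, and let $a=a_1\cdots a_r$, $b=b_1\cdots b_l$. Then $(a,b,c)=1+\tau q$, where
$$(ab)z-a(bz)=(ab)q.$$
Comparing coefficients gives the recursion (\ref{p}), so the coefficient of $s_1\cdots s_rt_1\cdots t_l$ in $q$ is $p(x_1,\ldots,x_r;y_1,\ldots,y_l;z)$. Let $P$ be the deviation obtained by splitting the first argument of the associator into $a_1\cdots a_r$ and the second into $b_1\cdots b_l$. As $(1+\tau q)(1+\tau q')=1+\tau(q+q')$, each splitting acts on the coefficient of $\tau$ as an ordinary difference $A(gh)-A(g)-A(h)$. It deletes exactly the terms which omit the parameters of $g$ or those of $h$. Thus
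$$P(a_1,\ldots,a_r,b_1,\ldots,b_l,c)=1+s_1\cdots s_r\,t_1\cdots t_l\,\tau\; p(x_1,\ldots,x_r;y_1,\ldots,y_l;z).$$

A product of parameters again has square zero, so these formulae can be substituted into each other. For each composition $\beta$ of algebra commutators and operations $p$ with $m$ arguments, we get a loop word $w$ which maps $L^m$ to $\gamma_mL$ and satisfies
$$w(1+t_1x_1,\ldots,1+t_mx_m)=1+t_1\cdots t_m\,\beta(x_1,\ldots,x_m).$$
For $x_i\in\s$ the left-hand side is $\delta_{w(\exp t_1x_1,\ldots,\exp t_mx_m)}$ modulo the $t_i^2$, by (\ref{delta}) and (\ref{exp}). If $m>n$ this equals $1$, so $\beta$ vanishes on $\s$. Every bracket of weight $m$ is a linear combination of such $\beta$.
\end{proof}

\subsection{Extending the exponential map}

In a Lie group the exponential can be extended by the rule $\exp x=(\exp x/2)^2$. This rule fails in loops. We replace it by the recurrence which says that a high difference of a polynomial is zero; compare polynomial sequences in groups \cite{Le} and strong cube terms in universal algebra \cite{Op}.

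For a function $f(x_1,\ldots,x_N)$ with values in a loop, put
$$\nabla_if=(f|_{x_i=0})\backslash f,\qquad \nabla f=\nabla_N\cdots\nabla_1f.$$
The function $\nabla_if$ equals the unit when $x_i=0$, and every $\nabla_j$ preserves this property. So $\nabla f$ equals the unit whenever some $x_i$ is zero. Moreover,
$$f=u_1(u_2(\cdots(u_N\nabla f))),$$
where $u_i=(\nabla_{i-1}\cdots\nabla_1f)|_{x_i=0}$ is a loop word in values of $f$ with at least one argument replaced by zero.

Suppose that $f=g(x_1+\ldots+x_N)$, and that $g(0)$ and $\nabla f$ are equal to the unit. Setting every $x_i$ equal to $x/N$, we obtain
\begin{equation}\label{rec}
g(x)=W_N\Bigl(g\bigl(\tfrac{1}{N}x\bigr),\,g\bigl(\tfrac{2}{N}x\bigr),\ldots,g\bigl(\tfrac{N-1}{N}x\bigr)\Bigr),
\end{equation}
where $W_N$ is a loop word that depends only on $N\geq 2$.

\begin{lemma}\label{id}
If $\s_N=0$, the identity map $\s\to B(\s)$ satisfies (\ref{rec}). In particular, every neighbourhood of $0$ generates $B(\s)$.
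\end{lemma}

\begin{proof}
By $(\dagger)$, the bracket polynomial $\nabla(x_1+\ldots+x_N)$ takes values in $\s_N$.
\end{proof}

\begin{proposition}\label{cover}
Let $L$ be a connected analytic loop with nilpotent tangent algebra $\s$. Then $\exp$ extends to an analytic homomorphism $E\colon B(\s)\to L$, which is a covering.
\end{proposition}

\begin{proof}
Choose $N\geq2$ with $\s_N=0$. By Lemma~\ref{id} and Proposition~\ref{tangent}, $g=\exp$ satisfies (\ref{rec}) near $0$. If $g$ has been continued analytically to the ball of radius $\rho$ about $0$, the right-hand side of (\ref{rec}) continues it to the ball of radius $\frac{N}{N-1}\rho$. This defines $E$ on all of $\s$. The equality $E(x*y)=E(x)E(y)$ holds near the origin, and so everywhere by analyticity.

The differential of $E$ is invertible at $0$ and, by translation, at every point. So the image of $E$ is an open subloop $M$. If $a$ lies in the closure of $M$, then $b\backslash a\in M$ for any $b\in M$ close enough to $a$, whence $a\in M$. Thus $M=L$. Finally, if $E$ is injective on an open set $V$, then $E^{-1}(E(V))$ is the disjoint union of the open sets $c*V$ with $c\in\ker E$, each of which is mapped diffeomorphically onto $E(V)$.
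\end{proof}

We can now assemble the equivalence.

\begin{theorem}\label{equiv}
The functor $B$ is an equivalence from the category of nilpotent Sabinin algebras of class $n$ to the category of simply connected nilpotent analytic loops of class $n$. The tangent algebra is its inverse.
\end{theorem}

\begin{proof}
The loop $B(\s)$ is simply connected and nilpotent, with tangent algebra $\s$, by Propositions~\ref{loop} and \ref{tangent}. The differential of $B(h)=h$ is $h$. Conversely, if $L$ is simply connected and nilpotent, its tangent algebra $\s$ is nilpotent by Proposition~\ref{class}, and $E\colon B(\s)\to L$ is an isomorphism by Proposition~\ref{cover}.

This isomorphism is natural. Indeed, a homomorphism $h$ of loops carries $X_x$ to $X_{dh(x)}$, so the homomorphisms $h\circ E$ and $E\circ dh$ agree near $0$, and hence everywhere by Lemma~\ref{id}. The two functors are mutually inverse and neither increases the class, so both preserve it.
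\end{proof}

\section{Further comments}

\subsection{The other multioperator}

The original tangent algebra of Sabinin and Mikheev \cite{SM} has the same operations $\langle\,;\,,\rangle$ as the one used above, but a different multioperator \cite[Section 5]{MP2}. The series in \cite{MPS1} is written in terms of that multioperator. Let us check that this is only a change of generating operations.

Let $a\times\exp y$ be the point reached from $a$ along $X_y$ in unit time, and define
$$\Psi(x,y)=y+\sum_{i\geq1,\,j\geq2}\Psi_{ij}(x,y)\qquad\text{by}\qquad \exp x\exp y=\exp x\times\exp\Psi(x,y),$$
with $\Psi_{ij}$ of bidegree $(i,j)$. The multioperator of \cite{SM} consists of the polarizations of the $\Psi_{ij}$.

In $B(\s)$ we have $\delta_x=e^x$, so $\exp$ is the identity. Writing $R_y$ for right multiplication by $y$, the argument for (\ref{exp}) shows that $x\times y$ equals
$$\C(x,y)=\sum_{i,j\geq 0}\frac{\pi(R_y^j\,x^i)}{i!\,j!},$$
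which is the right alternative series of \cite{MPS1}. It does not involve $\Phi$, because the consequence $(uy)z-(uz)y=-\sum u_{(1)}\langle\underline{u}_{(2)};y,z\rangle$ of (\ref{p}) suffices to express left-normed products through symmetrized ones. Thus
$$x*y=\C(x,\Psi(x,y)).$$
This is exactly the series of \cite{MPS1}, evaluated in the Sabinin algebra $\s'$ obtained from $\s$ by replacing $\Phi$ with $\Psi$; and $\s'$ is the tangent algebra of $B(\s)$ in the sense of \cite{SM}.

It remains to invert $\s\mapsto\s'$. Work in the free Sabinin algebra $\f$ on $x,y$, and write $\Phi_{ij}$ for $\Phi(x,\ldots,x;y,\ldots,y)$ of bidegree $(i,j)$. Let $J\subset U(\f)$ be spanned by the products of two or more elements of $\f$, at least one of which lies in $\f_2$. By (\ref{p}), $(x^i\cdot y^{j-1})y-x^i\cdot y^j\in\Phi_{ij}+J$. Since $(\f_2+J)y\subseteq J$, induction on $j$ gives
$$R_y^j\,x^i-x^i\cdot y^j\in\Phi_{ij}+J.$$
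By Lemma~\ref{key}, $\pi(J)$ lies in the span of the brackets composed of at least two operations. Modulo these,
$$\Psi-y\equiv\C(x,\Psi)-\C(x,y)=x*y-\C(x,y)\equiv-\sum_{i\geq 1,\,j\geq2}\frac{\Phi_{ij}}{i!\,j!}.$$
The omitted terms of weight $m$ involve only operations with fewer than $m$ arguments. So $\Phi$ can be found recursively and uniquely from $\Psi$ and $\langle\,;\,,\rangle$, by formulae that preserve weight. Since a multioperator is only required to be symmetric, $\s\mapsto\s'$ is a class-preserving automorphism of the category of nilpotent Sabinin algebras. Hence Theorem~\ref{equiv} holds in either convention.

\subsection{Smooth loops}

The uniqueness argument of \cite{MPS1} concerns analytic loops, and it is remarked there without proof that nilpotent loops are analytic. The recurrence (\ref{rec}) also removes analyticity from Theorem~\ref{equiv}.

For this supplement only, we use the Jennings theorem for loops \cite{M2}, combined with the description of the dimension subloops of a free loop in \cite{MP1}. Let $F$ be a free loop of finite rank. Its Magnus expansion is the homomorphism to non-associative power series that sends the generators to the elements $1+\xi_i$. The statement we need is that the words with expansion $1+(\text{terms of degree}>n)$ form the normal subloop generated by those $u$ for which $w(u)\in\gamma_{n+1}F$ for some one-letter word $w$ of non-zero degree.

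\begin{proposition}
Let $L$ be a connected smooth loop with $\gamma_{n+1}L=1$, where $n\geq 1$. Then $\exp$ extends to a smooth covering homomorphism $B(\s)\to L$. Consequently, Theorem~\ref{equiv} also holds for smooth loops and smooth homomorphisms.
\end{proposition}

\begin{proof}
Proposition~\ref{class}, and the equality of Taylor series in Proposition~\ref{tangent}, do not require analyticity.

Each word $u$ as above is identically $1$ on $L$. Indeed, $w(u)$ is, $L$ is connected, and $1$ is an isolated solution of $w(a)=1$, since the differential of $w$ there is multiplication by its degree. So every word with expansion $1+(\text{terms of degree}>n)$ is identically $1$ on $L$.

Put $N=n^2+1$, and let $\Omega$ be a ball about $0$ on which $\exp$ is defined. Let $g(t)$ be a loop word in curves $\exp Q_j(t)$, where the $Q_j\colon[0,1]\to\Omega$ are polynomials of degree at most $n$ with $Q_j(0)=0$. We claim that $g$ satisfies (\ref{rec}). For $t_i\geq0$ with sum at most $1$, expand $Q_j(t_1+\ldots+t_N)=\sum_\alpha t^\alpha z_{j\alpha}$ in monomials. The convergence of Euler's method for the fields $X_x$ gives
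$$\exp\sum_\alpha t^\alpha z_{j\alpha}=\lim_{k\to\infty}\Bigl(\prod_\alpha\exp(t^\alpha z_{j\alpha}/k)\Bigr)^k.$$
Hence $\nabla g(t_1+\ldots+t_N)$ is a limit of values of words $v_k$ in letters indexed by the pairs $(j,\alpha)$. Setting $t_i=0$ amounts to replacing the letters with $\alpha_i>0$ by $1$, and by the construction of $\nabla$ this makes $v_k$ trivial in the free loop. So each non-constant monomial in the expansion of $v_k$ contains, for every $i$, a letter with $\alpha_i>0$. One letter serves at most $n$ values of $i$, so the monomial has degree greater than $n$. Thus $v_k=1$ on $L$, and the claim follows.

Taking $g(t)=\exp tx$, we see that $\exp$ satisfies (\ref{rec}) on $\Omega$. Iterating (\ref{rec}) extends it to a smooth map $E\colon\s\to L$, which on each bounded set is a fixed word in functions $\exp\lambda x$ with $\lambda x\in\Omega$. By the claim, both $E(tx)E(ty)$ and $E(tx*ty)$ satisfy (\ref{rec}) for $t\in[0,1]$. They also have the same Taylor series at $t=0$.

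Let $d(t)$ be the maximal distance between these two curves on $[0,t]$, measured in a chart, and put $\theta=(N-1)/N$. Since $W_N$ is locally Lipschitz, $d(t)\leq K\,d(\theta t)$ for some $K$ and all small $t$. But $d(t)=O(t^r)$ for every $r$, so $d(t)\leq K^kd(\theta^kt)\to0$. The curves therefore agree for small $t$, and by (\ref{rec}) on all of $[0,1]$. Thus $E$ is a homomorphism. The rest of the proofs of Proposition~\ref{cover} and Theorem~\ref{equiv} applies unchanged.
\end{proof}

\end{document}
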